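\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{notation*}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tu}{\widetilde{u}}

\title{Inscriptions of Isosceles Trapezoids via Holomorphic Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

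\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Barber's theorem \cite{Barber} on inscriptions of isosceles trapezoids in rectifiable and locally monotone Jordan curves, and we remove its hypothesis on a spectral invariant. In place of Floer homology we use one holomorphic disc with a rotating boundary condition for each approximating curve. The argument needs only classical complex analysis and the Sard--Smale theorem.
\end{abstract}

\section{Introduction}

A Jordan curve $\gamma\subset\C$ \emph{inscribes} a quadrilateral if it passes through the vertices of a similar copy of that quadrilateral. In 1911 Toeplitz \cite{Toeplitz} asked whether a square can always be inscribed. His question is still unanswered, as is the following strengthening.

\begin{conjecture}[Isosceles Trapezoid Peg Problem]
Any isosceles trapezoid can be inscribed in any Jordan curve.
\end{conjecture}

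\noindent For smooth curves, more is true.

\begin{theorem}[Greene--Lobb, 2020 \cite{GL-cyclic}]
A smooth Jordan curve inscribes all cyclic quadrilaterals.
\end{theorem}

This does not pass directly to non-smooth curves, because quadrilaterals inscribed in smooth approximations may collapse to a point. Such a collapse is known as \emph{shrinkout}. Greene and Lobb \cite{GL-Floer,GL-measure} obstructed it for an interval of rectangles in rectifiable curves, using the spectral invariants of their Jordan Floer homology. Asano and Ike \cite{AI} used microlocal sheaves to treat all rectangles, in both rectifiable and locally monotone curves. Barber then extended Jordan Floer homology to isosceles trapezoids. In his result below, $\Area(\gamma)$ is the enclosed area, $\Rad(\gamma)$ is half the diameter, and $l_2$ is the spectral invariant of degree two.

\begin{theorem}[Barber, 2026 {\cite[Theorem B]{Barber}}]\label{thm:barber}
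Suppose that $\gamma$ is rectifiable or locally monotone, that $r\in(0,1/2]$, and that $\lim_{\theta\to\pi}l_2(\gamma,r,\theta)\neq0$. Then the isosceles trapezoid of aspect ratio $r$ and angle $\theta$ can be inscribed in $\gamma$ whenever $0<\theta<\Area(\gamma)/\bigl(2(1-r)\Rad(\gamma)^2\bigr)$.
\end{theorem}

His proof constructs a Floer complex with its continuation maps, computes the homology in a Morse--Bott limit, and uses a Lipschitz bound and a triangle inequality for $l_2$. A further argument verifies the hypothesis on $l_2$ for locally Lipschitz-graphical curves. We reach the same conclusion without any of these steps and without the hypothesis.

\subsection{Trapezoids as intersection points}

Fix $r\in(0,1/2]$ throughout, and put $\kappa=r(1-r)$. For $(z,w)\in\C^2$ we set
\[
m=(1-r)z+rw,\qquad v=z-w .
\]
For $\varphi\in\C$, let $G_\varphi$ be the linear map of $\C^2$ given in these coordinates by $(m,v)\mapsto(m,e^{-i\varphi}v)$. When $\theta\in(0,\pi)$ and $z\neq w$, the map $G_\theta$ turns the segment $zw$ clockwise through $\theta$ about the point $m$. The old and new segments are the diagonals of an isosceles trapezoid of \emph{aspect ratio} $r$ and \emph{angle} $\theta$. So our task, as in \cite{GL-cyclic,Barber}, is to find $(z,w)\in\gamma\times\gamma$ with $z\neq w$ and $G_\theta(z,w)\in\gamma\times\gamma$.

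\subsection{Discs with a rotating boundary condition}

For an analytic curve $\gamma$ and a function $\phi:S^1\to\R$, we look for a holomorphic disc $u$ with $u(\zeta)\in G_{\phi(\zeta)}(\gamma\times\gamma)$ for $\zeta\in S^1$. Such a disc can be continued from a constant one, provided that its area stays below $r\Area(\gamma)$.

We take $\phi$ to be a smoothed sawtooth, which climbs from $0$ to $\theta$ around the circle and falls back abruptly at $\zeta=1$. Some small arc surrounding $1$ has a short image under $u$, and its two ends give an approximate inscription. By Stokes' theorem, the action of this inscription lies strictly between $0$ and $r\Area(\gamma)$. The lower bound comes from pinning $u(-1)$ away from the diagonal $\{z=w\}$, and it takes the place of the hypothesis on $l_2$. An inscription that shrinks out cannot have its limiting action in this interval.

Several of these ideas are borrowed. Continuation from a constant disc is due to Gromov \cite{Gromov}. Staying below the least area of a bubble is the principle behind Chekanov's theorem \cite{Chekanov}; see Oh's proof \cite{Oh}, and Charette \cite{Charette} for curves through a prescribed point. Degree theory for nonlinear boundary problems of this type goes back to Shnirelman \cite{Shnirelman}. Area integrals along the curve were used by Tao \cite{Tao}. Avoiding the diagonal, and obstructing shrinkout by the action, are ideas of Greene and Lobb \cite{GL-Floer}, and our Lemma \ref{lem:shrinkout} is a counterpart of Barber's shrinkout criterion. The approximating curves are those of \cite{GL-Floer,AI}. We prove what we need directly, and rely on no theorem from these papers.

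\subsection{The main result}

\begin{definition}
A Jordan curve $\gamma:\R/\Z\to\C$ is \emph{locally monotone} if each parameter has a neighbourhood on which the orthogonal projection of $\gamma$ to some line is strictly monotone.
\end{definition}

\begin{mainthm}\label{thm:main}
Let $\gamma$ be a rectifiable or locally monotone Jordan curve and let $r\in(0,1/2]$. If
\[
0<\theta<\frac{\Area(\gamma)}{2(1-r)\Rad(\gamma)^2},
\]
then $\gamma$ inscribes an isosceles trapezoid of aspect ratio $r$ and angle $\theta$.
\end{mainthm}

\noindent The isodiametric inequality shows that every such $\theta$ is less than $\pi$. Theorem \ref{thm:main} contains Theorem \ref{thm:barber}. It also contains \cite[Theorem A]{Barber}, since locally Lipschitz-graphical curves are by definition locally monotone.

\section{Holomorphic discs}

The aim of this section is to construct the discs and to show that their boundaries miss the diagonal.

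\begin{notation*}
Jordan curves are parametrised anticlockwise by $1$-periodic functions $\R\to\C$. We call one \emph{analytic} if it is real analytic with nowhere zero derivative. The open unit disc is $\D$. For $\zeta_0\in S^1$ and $0<\delta<1$ we write
\[
U(\zeta_0,\delta)=\{\zeta\in\D:|\zeta-\zeta_0|<\delta\},\qquad
C(\zeta_0,\delta)=\{\zeta\in\overline\D:|\zeta-\zeta_0|=\delta\}.
\]
\end{notation*}

We shall use two elementary facts about Jordan curves $\gamma_n$ converging uniformly to a Jordan curve $\gamma$. Since $\gamma$ is injective on the compact space $\R/\Z$,
\begin{equation}\label{eq:close}
\gamma_n(s_n)-\gamma_n(t_n)\to0\quad\Longrightarrow\quad \operatorname{dist}(s_n-t_n,\Z)\to0 .
\end{equation}
By the stability of winding numbers, each point inside $\gamma$ is inside $\gamma_n$ for large $n$. Fatou's lemma then gives
\begin{equation}\label{eq:fatou}
\liminf\Area(\gamma_n)\geq\Area(\gamma).
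\end{equation}

\subsection{The boundary value problem}

Let $\gamma$ be an analytic Jordan curve and let $\phi:S^1\to\R$ be real analytic.

\begin{definition}[Disc]
A \emph{$(\gamma,\phi)$-disc} is a continuous map $u:\overline\D\to\C^2$, holomorphic in $\D$, such that
\[
u=G_\phi\bigl(\gamma(a),\gamma(b)\bigr)\quad\text{on }S^1
\]
for continuous functions $a,b:S^1\to\R$ with $a(-1)=1/2$ and $b(-1)=0$.
\end{definition}

\noindent Note that $a$ and $b$ are real valued, not merely circle valued, and are determined by $u$.

The function $\phi$ extends holomorphically to a neighbourhood of $S^1$. Near $S^1$ we may therefore form the \emph{untwisted map} $\tu=G_{-\phi}u$, which is holomorphic and has boundary values $(\gamma(a),\gamma(b))$. Also, for some $\sigma>0$, the map $\gamma$ extends to a biholomorphism from $\{|\im t|<\sigma\}/\Z$ onto a neighbourhood $N$ of the curve.

\begin{lemma}[Reflection]\label{lem:reflect}
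If $\tu$ maps the collar $\{e^{-\varepsilon}<|\zeta|\leq1\}$ into $N\times N$, then $a$ and $b$ extend holomorphically to $\{e^{-\varepsilon}<|\zeta|<e^{\varepsilon}\}$ with $|\im a|,|\im b|<\sigma$.
\end{lemma}

\begin{proof}
Apply $\gamma^{-1}$ to each coordinate of $\tu$. The resulting maps from the collar to $\C/\Z$ lift to $\C$, because their restrictions to $S^1$ lift to $a$ and $b$. The lifts are real on $S^1$, so the Schwarz reflection principle applies.
\end{proof}

\noindent By continuity, every disc has such a collar. In particular, $u$ is holomorphic in a neighbourhood of $\overline\D$.

\subsection{Energy}

We give $\C^2$ the Hermitian norm
\[
\|(z,w)\|^2=(1-r)|z|^2+r|w|^2=|m|^2+\kappa|v|^2 .
\]
For real $\varphi$ the map $G_\varphi$ is unitary, so the maximum principle gives $\|u\|\leq\max|\gamma|$ for every disc. Let $\lambda=\frac12(x\,dy-y\,dx)=\frac12\im(\bar z\,dz)$ on $\C$, and let
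\[
\Lambda=(1-r)\,z^*\lambda+r\,w^*\lambda=m^*\lambda+\kappa\,v^*\lambda
\]
on $\C^2$. For a region $\Omega\subset\D$ with piecewise smooth boundary, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_{\partial\Omega}u^*\Lambda=\int_\Omega\|u'\|^2\geq0 .
\end{equation}
For $\Omega=\D$ we call this number the \emph{energy} $E(u)$.

Put $S(t)=\int_0^t\gamma^*\lambda$, so that $S(t+1)=S(t)+\Area(\gamma)$. A disc determines two functions on $S^1$,
\[
\Sigma=(1-r)S(a)+rS(b),\qquad H=\tfrac{\kappa}{2}\,|\gamma(a)-\gamma(b)|^2 .
\]
Multiplying a function $f$ by $e^{-i\phi}$ subtracts $\frac12|f|^2d\phi$ from $f^*\lambda$. Applying this to the coordinate $v$, we find that
\begin{equation}\label{eq:boundary}
u^*\Lambda=d\Sigma-H\,d\phi\quad\text{on }S^1 .
\end{equation}
Let $V(\phi)=\frac12\int_{S^1}|d\phi|$, which is the total decrease of $\phi$, and define
\[
h(\gamma,\phi)=2\kappa\Rad(\gamma)^2\,V(\phi).
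\]
Since $0\leq H\leq2\kappa\Rad(\gamma)^2$, the integral of $-H\,d\phi$ over any anticlockwise arc is at most $h(\gamma,\phi)$. In particular,
\begin{equation}\label{eq:energy}
E(u)=-\int_{S^1}H\,d\phi\leq h(\gamma,\phi).
\end{equation}

\subsection{Equicontinuity}

We first recall Wolff's length--area lemma. The lemma after it adapts the classical proof that conformal maps of Jordan domains are continuous up to the boundary (see \cite[Chapter 2]{Pommerenke}).

\begin{lemma}[Short arcs]\label{lem:wolff}
Let $0<\varepsilon<1$, and let $f$ be holomorphic on $U(\zeta_0,\sqrt\varepsilon)$, with values in a Hermitian space and $\int\|f'\|^2\leq E$. Then for some $\delta\in(\varepsilon,\sqrt\varepsilon)$ the length $\ell(\delta)$ of $f$ along $C(\zeta_0,\delta)$ satisfies $\ell(\delta)^2\leq2\pi E/\log(1/\varepsilon)$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\ell(\delta)^2\leq\pi\delta\int_{C(\zeta_0,\delta)}\|f'\|^2\,|d\zeta|$. Hence $\int_\varepsilon^{\sqrt\varepsilon}\ell(\delta)^2\,d\delta/\delta\leq\pi E$, while $\int_\varepsilon^{\sqrt\varepsilon}d\delta/\delta=\frac12\log(1/\varepsilon)$.
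\end{proof}

\begin{lemma}[Equicontinuity]\label{lem:equi}
Let $\gamma_n$ be analytic Jordan curves converging uniformly to a Jordan curve $\gamma$, and let $u_n$ be $(\gamma_n,\phi_n)$-discs with $\sup_nE(u_n)<r\Area(\gamma)$. Suppose that the $\phi_n$ are holomorphic and uniformly bounded on a fixed neighbourhood of $\zeta_0\in S^1$ in $\C$. Then the untwisted maps $\tu_n$, restricted to $\overline\D$, are equicontinuous at $\zeta_0$.
\end{lemma}

\begin{proof}
The maps $u_n$ and the derivatives $\phi_n'$ are uniformly bounded near $\zeta_0$, and $\phi_n(\zeta_0)$ is real. On $U(\zeta_0,\delta)$ we therefore have $|\im\phi_n|=O(\delta)$ and
\[
\|\tu_n'\|\leq(1+O(\delta))\|u_n'\|+O(1),
\]
uniformly in $n$. So for some small $\delta_0$ we have $\sup_n\int_{U(\zeta_0,\delta_0)}\|\tu_n'\|^2<r\Area(\gamma)$. Let $f_n$ be the $z$-coordinate of $\tu_n$; the argument for the $w$-coordinate is identical. Both weights in the norm are at least $r$, so
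\begin{equation}\label{eq:small}
\sup_n\int_{U(\zeta_0,\delta_0)}|f_n'|^2<\Area(\gamma).
\end{equation}

It suffices to show that $\operatorname{diam}f_n(U(\zeta_0,\varepsilon_n))\to0$ whenever $\varepsilon_n\to0$. Lemma \ref{lem:wolff} gives $\delta_n\in(\varepsilon_n,\sqrt{\varepsilon_n})$ such that the paths $f_n(C(\zeta_0,\delta_n))$ have length tending to $0$. The ends of the $n$th path lie on $\gamma_n$, and by \eqref{eq:close} they are joined by an arc of $\gamma_n$ whose diameter tends to $0$. Enclose the path and the arc in a closed round disc $B_n$ whose radius tends to $0$.

Write $U_n=U(\zeta_0,\delta_n)$. The loop $f_n(\partial U_n)$ is the sum of a loop in $B_n$ and a loop in $\gamma_n$, the latter of degree $k_n$ say. By the argument principle, a point not in $B_n\cup\gamma_n$ has $k_n$ preimages in $U_n$, counted with multiplicity, if it is inside $\gamma_n$, and none if it is outside. Thus for large $n$ we have $k_n\geq0$ and
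\[
\int_{U_n}|f_n'|^2\geq k_n\bigl(\Area(\gamma_n)-\Area(B_n)\bigr).
\]
By \eqref{eq:fatou} and \eqref{eq:small}, this forces $k_n=0$ for large $n$. Then $f_n(U_n)\subset B_n\cup\gamma_n$. Since $\gamma_n$ has empty interior and $f_n$ is either open or constant, we conclude that $f_n(U_n)\subset B_n$.
\end{proof}

\subsection{Existence of discs}

We use the following theorem of Smale \cite{Smale}. If a smooth map between separable Hilbert spaces has Fredholm derivative everywhere, then it is locally proper and its regular values are dense.

\begin{proposition}[Existence]\label{prop:exist}
If $h(\gamma,\phi)<r\Area(\gamma)$, then there is a $(\gamma,\phi)$-disc.
\end{proposition}

\begin{proof}
We work in the Sobolev space $W^{1,2}(S^1)$. It is a Banach algebra in which Fourier series converge absolutely, and composition with a smooth function is a smooth operation on it. Let $P$ be the projection onto the strictly negative Fourier modes. Let $X$ be the affine space of pairs $(a,b)\in W^{1,2}(S^1,\R^2)$ with value $(1/2,0)$ at $-1$, and let $Y=P\,W^{1,2}(S^1,\C^2)$. Define a smooth map
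\[
\Psi:\R\times X\to Y,\qquad \Psi(\tau,a,b)=P\,G_{\tau\phi}\bigl(\gamma(a),\gamma(b)\bigr).
\]
The zeros of $\Psi(\tau,\cdot)$ correspond to $(\gamma,\tau\phi)$-discs. Let $Z$ be the set of zeros of $\Psi$ with $0\leq\tau\leq1$.

\emph{The set $Z$ is compact.} Take a sequence $(\tau_n,a_n,b_n)$ in $Z$. By \eqref{eq:energy}, the corresponding discs have energy at most $h(\gamma,\phi)$. So Lemma \ref{lem:equi}, with $\gamma_n=\gamma$ and $\phi_n=\tau_n\phi$, applies at every point of $S^1$. As $S^1$ is compact, there is a single collar that every $\tu_n$ maps into $N\times N$. By Lemma \ref{lem:reflect}, the functions $a_n$ and $b_n$ are holomorphic on a fixed annulus around $S^1$, with bounded imaginary parts and fixed values at $-1$. By Montel's theorem, a subsequence converges in $C^\infty(S^1)$.

\emph{The map $\Psi$ is Fredholm.} Its derivative in the $X$ direction is $\alpha\mapsto PM\alpha$, where
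\[
M=G_{\tau\phi}\begin{pmatrix}\gamma'(a)&0\\0&\gamma'(b)\end{pmatrix}.
\]
Both $M$ and $M^{-1}$ have entries in $W^{1,2}$. The commutator of $P$ with multiplication by a trigonometric polynomial has finite rank, so by approximation $[P,M]$ and $[P,M^{-1}]$ are compact. It follows that $PM:Y\to Y$ is Fredholm, with parametrix $PM^{-1}$, and that our derivative differs from $\alpha\mapsto PM(P\alpha)$ by a compact operator. Finally, $P$ maps the tangent space of $X$ isomorphically onto $Y$, since a real function is determined by its negative modes and its value at $-1$.

\emph{There is one zero with $\tau=0$.} By \eqref{eq:energy}, a $(\gamma,0)$-disc has zero energy, so $(a,b)\equiv(1/2,0)$. At this zero $M$ is constant, so $\alpha\mapsto PM\alpha=MP\alpha$ is an isomorphism. Since $\R\times X$ is connected, it also follows that $\Psi$ has index $1$ everywhere.

Now suppose that $Z$ has no point with $\tau=1$. By compactness, $Z$ has an open neighbourhood $O$ such that $\Psi$ is proper on $\overline O$. The sets $Z_y=\Psi^{-1}(y)\cap\overline O\cap\{0\leq\tau\leq1\}$ are compact, and they lie in any given neighbourhood of $Z$ once $y$ is small enough. For small $y$, therefore, $Z_y$ lies in $O$ and misses $\{\tau=1\}$. By the inverse function theorem, it meets $\{\tau=0\}$ transversely in a single point. Choosing $y$ to be a regular value, we obtain a compact $1$-manifold with exactly one boundary point, which is impossible.
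\end{proof}

\subsection{Avoiding the diagonal}

\begin{lemma}[Diagonal avoidance]\label{lem:diagonal}
Every $(\gamma,\phi)$-disc satisfies $0<a-b<1$ on $S^1$.
\end{lemma}

\begin{proof}
Since $\gamma$ is a smooth embedding, $(\gamma(s)-\gamma(t))/\sin\pi(s-t)$ extends to a smooth nowhere zero function on $\R^2$, which has a smooth logarithm. On $S^1$ we can therefore write
\[
v\circ u=e^{-i\phi}\bigl(\gamma(a)-\gamma(b)\bigr)=e^{g}\sin\pi(a-b)
\]
with $g:S^1\to\C$ smooth. Choose $F$ holomorphic in $\D$ and continuous on $\overline\D$, with $\im F=\im g$ on $S^1$. The holomorphic function $e^{-F}(v\circ u)$ is real on $S^1$, and hence constant. The constant is not zero, because $a-b=1/2$ at $-1$. So $\sin\pi(a-b)$ never vanishes, and the claim follows by continuity.
\end{proof}

\section{The action}

For $0<\delta<1$, let $\xi$ be the endpoint of $C(1,\delta)$ in the upper half plane. The other endpoint is $\bar\xi$. Let $I\subset S^1$ be the arc running from $\xi$ through $-1$ to $\bar\xi$.

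\begin{definition}[Action]
The \emph{action} of a disc $u$ at radius $\delta$ is $\cA(u,\delta)=\Sigma(\bar\xi)-\Sigma(\xi)$.
\end{definition}

\begin{lemma}[Action bounds]\label{lem:bounds}
If a $(\gamma,\phi)$-disc $u$ has length $\ell$ along $C(1,\delta)$, then
\[
\int_IH\,d\phi-\ell\max|\gamma|\ \leq\ \cA(u,\delta)\ \leq\ h(\gamma,\phi)+\ell\max|\gamma| .
\]
\end{lemma}

\begin{proof}
Orient $C(1,\delta)$ from $\bar\xi$ to $\xi$, and let $c$ be the integral of $u^*\Lambda$ along it. Then $|c|\leq\ell\max\|u\|\leq\ell\max|\gamma|$. Applying \eqref{eq:stokes} and \eqref{eq:boundary} to the two components of $\D\setminus C(1,\delta)$ gives
\[
\cA(u,\delta)-\int_IH\,d\phi+c\geq0,\qquad
-\cA(u,\delta)-\int_{S^1\setminus I}H\,d\phi-c\geq0 .
\]
The first inequality gives the lower bound. The second gives the upper bound, since $-\int_{S^1\setminus I}H\,d\phi\leq h(\gamma,\phi)$.
\end{proof}

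\section{Inscriptions in rectifiable and locally monotone curves}

\subsection{Analytic approximations}

The regularity of the curve enters only through the next lemma.

\begin{lemma}\label{lem:approx}
A rectifiable or locally monotone Jordan curve $\gamma$, suitably parametrised, is a uniform limit of analytic Jordan curves $\gamma_n$ such that
\begin{equation}\label{eq:short}
\int_{s_n}^{t_n}\gamma_n^*\lambda\to0\quad\text{whenever }t_n-s_n\to0 .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to find $\gamma_n\to\gamma$ and constants $K,\delta>0$ with the following property: on each interval of length at most $\delta$, after a rotation of the coordinates $(x,y)$, the function $x\circ\gamma_n$ has variation at most $K$. Indeed, $\lambda$ is invariant under rotations, and
\[
\lambda=d\bigl(\tfrac12xy-y_0x\bigr)-(y-y_0)\,dx .
\]
Take $y_0=y(\gamma_n(s_n))$. The integral of each term along $\gamma_n([s_n,t_n])$ is then bounded by a constant times the diameter of this arc, which tends to $0$.

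Suppose that $\gamma$ is rectifiable, and let $f$ map $\D$ conformally onto its inside. By Carath\'eodory's theorem, $f$ extends to a homeomorphism of the closures. By the Riesz--Privalov theorem \cite[Theorem 6.8]{Pommerenke}, the images of the circles $|\zeta|=\rho<1$ have uniformly bounded length. So we may take $\gamma_n(t)=f\bigl(\frac{n}{n+1}e^{2\pi it}\bigr)$.

Suppose instead that $\gamma$ is locally monotone. Choose finitely many compact intervals $J_i$ whose interiors cover $\R/\Z$, and rotated coordinates $x_i$, such that $x_i\circ\gamma$ is strictly increasing on a neighbourhood of $J_i$. Let $\delta$ be such that every interval of length at most $\delta$ lies in some $J_i$. If $\chi\geq0$ is a sufficiently narrow smooth bump function of integral $1$, then
\[
\bigl(x_i\circ(\gamma*\chi)\bigr)'(t)=\int\chi(t-s)\,d(x_i\circ\gamma)(s)>0\qquad(t\in J_i).
\]
Approximating $\gamma*\chi$ in $C^1$, we obtain trigonometric polynomials $\gamma_n\to\gamma$ with $(x_i\circ\gamma_n)'>0$ on each $J_i$. These are immersions, and they are injective on intervals of length $\delta$. For large $n$ they also separate parameters at distance at least $\delta$ in $\R/\Z$, since $\gamma$ does so with a uniform gap. They are thus analytic Jordan curves. The variation of $x_i\circ\gamma_n$ on $J_i$ is at most $\operatorname{diam}\gamma_n$, which is bounded.
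\end{proof}

\subsection{The action under shrinkout}

Let $\gamma_n\to\gamma$ be as in Lemma \ref{lem:approx}, and write $A_n=\Area(\gamma_n)$.

\begin{lemma}\label{lem:shrinkout}
Let $u_n$ be $(\gamma_n,\phi_n)$-discs, and let $\xi_n,\bar\xi_n$ be the endpoints of arcs $C(1,\delta_n)$. Suppose that $\tu_n(\xi_n)-\tu_n(\bar\xi_n)\to0$. Then the distance from $\cA(u_n,\delta_n)$ to the set $A_n\cdot(\Z+\{0,r,-r\})$ tends to $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:close}, there are integers $k_n$ and $l_n$ such that
\[
a_n(\bar\xi_n)-a_n(\xi_n)=k_n+o(1),\qquad b_n(\bar\xi_n)-b_n(\xi_n)=l_n+o(1).
\]
Lemma \ref{lem:diagonal} gives $|k_n-l_n|\leq1$ for large $n$. The primitive $S_n$ of $\gamma_n^*\lambda$ increases by $A_n$ over each period, so \eqref{eq:short} gives
\[
\cA(u_n,\delta_n)=(1-r)k_nA_n+r\,l_nA_n+o(1)=A_n\bigl(k_n+r(l_n-k_n)\bigr)+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

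\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumption on $\theta$ is equivalent to
\begin{equation}\label{eq:range}
0<2\kappa\Rad(\gamma)^2\,\theta<r\Area(\gamma).
\end{equation}
Take $\gamma_n$ from Lemma \ref{lem:approx}. With $\rho_n=1-1/(2n^2)$ and the principal branch of the argument, define the smoothed sawtooth
\[
\phi_n(\zeta)=\frac\theta2+\frac\theta\pi\arg(1-\rho_n\zeta)\qquad(\zeta\in S^1).
\]
It takes values in $(0,\theta)$, and
\begin{equation}\label{eq:derivative}
\frac{d}{dt}\phi_n(e^{it})=\frac\theta\pi\cdot\frac{\rho_n(\rho_n-\cos t)}{|1-\rho_ne^{it}|^2}.
\end{equation}
Thus $\phi_n$ increases on the arc $|\zeta-1|>1/n$ and decreases on the complementary arc, so $V(\phi_n)<\theta$. On $S^1$ we have $2i\arg(1-\rho_n\zeta)=\log(1-\rho_n\zeta)-\log(1-\rho_n/\zeta)$. Hence $\phi_n$ is real analytic, and its holomorphic extension to $|\zeta+1|<1/2$ is bounded uniformly in $n$.

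Since $\Rad(\gamma_n)\to\Rad(\gamma)$, it follows from \eqref{eq:range} and \eqref{eq:fatou} that there is a constant $h_0$ with
\[
h(\gamma_n,\phi_n)\leq h_0<r\Area(\gamma)\leq\liminf rA_n
\]
for all large $n$. We discard the other $n$. Proposition \ref{prop:exist} then provides, for large $n$, a $(\gamma_n,\phi_n)$-disc $u_n$, and $E(u_n)\leq h_0$ by \eqref{eq:energy}.

By Lemma \ref{lem:wolff}, there are radii $\delta_n\in(1/n,1/\sqrt n)$ such that the length of $u_n$ along $C(1,\delta_n)$ tends to $0$. Let $\xi_n,\bar\xi_n$ be the endpoints of this arc. Since $1-\rho_n=o(\delta_n)$, we have $\arg(1-\rho_n\xi_n)=\arg(1-\xi_n)+o(1)\to-\pi/2$. Therefore $\phi_n(\xi_n)\to0$, and by symmetry $\phi_n(\bar\xi_n)\to\theta$. Pass to a subsequence along which $\tu_n(\xi_n)\to p$ and $\tu_n(\bar\xi_n)\to q$, with $p,q\in\gamma\times\gamma$. As $u_n(\xi_n)-u_n(\bar\xi_n)\to0$, we obtain
\[
p=G_\theta(q).
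\]
It remains to show that $q$ is not on the diagonal.

We first bound the action from below. On the arc $I_n$ from $\xi_n$ through $-1$ to $\bar\xi_n$ we have $d\phi_n\geq0$, and the derivative \eqref{eq:derivative} is at least $\theta/(16\pi)$ where $\cos t\leq0$. The function $H_n$ belonging to $u_n$ satisfies
\[
H_n(-1)=\tfrac\kappa2|\gamma_n(1/2)-\gamma_n(0)|^2\longrightarrow\tfrac\kappa2|\gamma(1/2)-\gamma(0)|^2>0 .
\]
By Lemma \ref{lem:equi} at $\zeta_0=-1$, the $H_n$ are bounded below by a positive constant on a fixed arc around $-1$, for large $n$. Hence $\liminf\int_{I_n}H_n\,d\phi_n>0$, and Lemma \ref{lem:bounds} yields
\begin{equation}\label{eq:gap}
0<\liminf\cA(u_n,\delta_n)\leq\limsup\cA(u_n,\delta_n)\leq h_0<\liminf rA_n .
\end{equation}

If $q$ were on the diagonal, then $p=G_\theta(q)=q$, and Lemma \ref{lem:shrinkout} would apply. But $r\leq1-r$, so the set $A_n\cdot(\Z+\{0,r,-r\})$ has no element in the interval $(0,rA_n)$. This contradicts \eqref{eq:gap}. The coordinates of $p$ and $q$ are therefore the vertices of an isosceles trapezoid of aspect ratio $r$ and angle $\theta$ inscribed in $\gamma$.
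\end{proof}

\end{document}
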